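\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\R{\mathbf R}
\def\C{\mathbf C}
\def\F{\mathbf F}
\def\T{\mathbf T}
\def\cO{\mathcal O}
\def\cC{\mathcal C}
\def\fN{\mathfrak N}
\def\fD{\mathfrak D}
\def\fM{\mathfrak M}
\def\fa{\mathfrak a}
\def\fc{\mathfrak c}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\Nm{\mathbf N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\ord}{ord}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
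\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\begin{document}

\title{Odd Modular Degree over Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $F$ be a totally real field of degree $d$, and let $E$ be a modular
elliptic curve over $F$ with conductor $\fN$ and discriminant
$\Delta\in F^\times/F^{\times2}$. Fix a factorization $\fN=\fD\fM$ in which
$\fD$ is squarefree and prime to $\fM$, and the number of primes dividing
$\fD$ has the parity of $d-1$. Then $E$ is a quotient of the Jacobian $J$ of
the Shimura curve $X_0^{\fD}(\fM)$. For each non-zero $\varphi:J\to E$ the
endomorphism $\varphi\varphi^\vee$ is a positive integer. The least of these
integers is the \emph{modular degree} $m_E$ attached to the factorization
(see \cite{RT,Deines}).

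When $F=\Q$ and $\fD=1$, this is the degree of the usual parameterization by
$X_0(N)$. In that case Calegari and Emerton \cite{CE} showed that if $m_E$ is
odd, then $N$ has at most two odd prime factors and the analytic rank is even.
If in addition $E$ has neither a rational $2$-torsion point nor complex
multiplication, they showed that $N$ is prime, that $E$ is supersingular at
$2$, and that $\Delta<0$. We extend their theorem to all totally real fields
and all the curves $X_0^{\fD}(\fM)$, and we strengthen its conclusions. A prime
of $F$ is called odd if it does not divide $2$.

\begin{theorem}\label{thm:main}
Suppose that $\fN\neq(1)$ and that $m_E$ is odd. Then:
\begin{enumerate}
\item $F$ has odd narrow class number; $\fN$ has at most three prime factors,
at most two of them odd; and $E$ is semistable at every odd prime unless it has
complex multiplication;
\item $E$ has even analytic rank;
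\item either
\begin{enumerate}
\item $E(F)$ contains a point of order $2$, or
\item $\fN$ is a power of a prime $\fp$ and $\Delta$ is totally negative; if
$\fp$ is odd, then moreover $E$ is supersingular at every prime above $2$ and
the $2$-Selmer group $\Sel_2(E/F)$ is trivial;
\end{enumerate}
\item if $\fN$ has an odd prime factor, then $L(E/F,1)\neq0$, except possibly
when $\sqrt2\in F$, $\fN$ is prime, and {\rm(3a)} holds.
\end{enumerate}
\end{theorem}

Whenever (4) applies, $E(F)$ and the Tate--Shafarevich group of $E$ are finite,
by \cite[thm.~A]{Zhang}. Apart from the exception in (4), nothing is assumed
about the ramification of $2$ in $F$. When $2$ is unramified, the conditions
that we have found are also sufficient:

\begin{theorem}\label{thm:criterion}
Suppose that $2$ is unramified in $F$, and that $E$ has an odd prime of bad
reduction, no rational point of order $2$, and no complex multiplication. Then
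$m_E$ is odd if and only if all of the following hold:
\begin{enumerate}
\item $F$ has odd narrow class number and $\fN$ is prime;
\item $E$ is supersingular at every prime above $2$;
\item $\Delta$ is totally negative;
\item $\Sel_2(E/F)=0$.
\end{enumerate}
\end{theorem}

\begin{example}
Over $\Q$ the curve $X_0^6(5)$ has genus one. Its Jacobian has conductor $30$
and modular degree one, so both bounds in theorem~\ref{thm:main}(1) are
attained. Over $\Q(\sqrt5)$, with $\epsilon=(1+\sqrt5)/2$, the curve
$$y^2+\epsilon y=x^3-\epsilon x^2$$
is supersingular at $2$. Its discriminant $\epsilon^4(16\epsilon-27)$ is
totally negative and generates a prime $\fp$ of norm $41$. The curve
$X_0^{\fp}(1)$ has genus one, so $m_E$ is odd, and we are in case (3b).
Finally, over the cyclic cubic field of conductor $37$ there is a curve with
$\fN=(1)$, modular degree one, and \emph{odd} analytic rank
(section~\ref{sec:further}). The hypothesis $\fN\ne(1)$ therefore cannot be
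removed.
\end{example}

\begin{remark}
For $X_0(N)$ over $\Q$, theorem~\ref{thm:main} contains \cite[thm.~1.1]{CE},
apart from two finite checks made there from tables (for conductor $2^k$, and
for CM curves of prime power conductor). Later work has also concerned
$X_0(N)$. Yazdani \cite{Yazdani} and Kazalicki--Kohen \cite{KK} together show
that curves of odd congruence number have rank zero, as the conjecture of
Watkins \cite{Watkins} predicts; when $4\nmid N$, the congruence number and the
modular degree have the same parity \cite{ARS}. Yazdani also restricts the
possible conductors further. Kazalicki and Slijep\v{c}evi\'c \cite{KS} have
recently proved Watkins' conjecture for curves of prime conductor and rank two.
\end{remark}

The congruence $N\equiv3\bmod8$, conjectured by Watkins and proved in
\cite{CE}, takes the following form over $F$.

\begin{cor}\label{cor:congruence}
In case {\rm(3b)} of theorem~\ref{thm:main}, with $\fp$ odd, we have
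$\Nm\fp\equiv(-1)^d\bmod4$. If $2$ is unramified in $F$, then
$\Nm\fp\equiv3^d\bmod8$.
\end{cor}

The proofs in \cite{CE} rely on cusps, on $q$-expansions, and on Ribet's
comparison between the modular degree and congruence primes. We use none of
these. We keep from \cite{CE} the observation that the Atkin--Lehner group acts
faithfully on the target $C$ of a parameterization $X\to C$ of odd degree. In
particular, the full Atkin--Lehner involution $w$ has four fixed points on $C$.
Our starting point is that \emph{each of these four points lies below an odd
number of fixed points of $w$ on $X$}. The latter are CM points, whose Galois
theory is known.

If none of the four points is rational, then the method of Heegner and Birch
\cite{Birch} gives $L(E/F,1)\ne0$. If one of them is rational, then $\fN$ is an
odd prime power or has no odd prime factor. This is proved in
section~\ref{sec:arbitrary}. Section~\ref{sec:square} gives a geometric form of
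the twisting argument of \cite[\S4]{CE}.

Odd prime powers are treated in section~\ref{sec:power}. The main step there is
to show that a Heegner point reduces, at a ramified prime, to a point of exact
order $2$. Kolyvagin's reciprocity argument then kills the Selmer group. A
second argument, used when $E$ has rational $2$-torsion, is related to the use
of toric periods in \cite{KK}. The sufficiency in theorem~\ref{thm:criterion}
is a tangent space calculation of the kind made in \cite[\S5]{CE} and by
Dummigan \cite{Dummigan}. Section~\ref{sec:further} discusses what remains
open.

\section{$\fN$ arbitrary}\label{sec:arbitrary}

\subsection{Reductions}

Let $B$ be a quaternion algebra over $F$ of discriminant $\fD$ that is split at
exactly one real place, and use this place to view $F$ inside $\R$. Let
$R\subset B$ be an Eichler order of level $\fM$. The complex points of
$X_0^{\fD}(\fM)$ are
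$$B^\times\backslash(\C-\R)\times\widehat B^\times/\widehat R^\times,$$
together with the cusps if $B=M_2(\Q)$. The geometric components are conjugate
over $F$, and their number is the narrow class number $h^+$ of $F$. They
contribute equally to $\varphi\varphi^\vee$, so $h^+$ divides $m_E$. We
therefore assume from now on that $h^+$ is odd. It then equals the class number
$h$. Hence the units of $F$ take all signs, and the totally positive units are
squares.

\begin{lemma}\label{lem:genus}
\begin{enumerate}
\item Every non-zero ideal $\fn$ can be written as $\nu\fa^2$, with $\fa$ a
fractional ideal and $\nu$ totally positive, and $\nu$ is unique up to squares.
We put $K(\fn)=F(\sqrt{-\nu})$.
\item For each odd prime $\fp$ there is a unique quadratic Hecke character
$\chi_\fp$ whose finite conductor is $\fp$.
\item A totally imaginary quadratic extension of $F$ that is ramified at
exactly one finite prime has odd class number.
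\item Let $K/F$ be totally imaginary, quadratic, and unramified above $2$. Let
$\cO\subset K$ be an $\cO_F$-order that is maximal at a prime $\fq\mid2$. Then
$h(\cO_F+\fq^j\cO)/h(\cO)$ is an odd integer if $j=1$, and an even integer if
$j\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), the $2$-part of the narrow ray class group
modulo $\fp$ is that of $(\cO_F/\fp)^\times/\cO_F^{\times2}$, which is cyclic
and non-trivial. In (3), Chevalley's formula gives exactly $h$ Galois-invariant
ideal classes, because the units that are norms are the squares. In (4) the
ratio is $\Nm\fq^{j-1}(\Nm\fq\pm1)$ divided by a divisor of
$[\cO_K^\times:\cO_F^\times]$. If this index were even, then $K$ would be
generated by the square root of a totally negative unit. Thus $K=F(\sqrt{-1})$
would be unramified at all finite primes, although $h^+$ is odd.
\end{proof}

The class group of $F$ acts on $X_0^{\fD}(\fM)$ through the centre of
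$\widehat B^\times$. It permutes the geometric components simply transitively,
and it acts trivially on $\Hom_F(J,E)$. Let $X$ be the quotient curve, which is
geometrically connected. From now on $J$ denotes the Jacobian of $X$, and
$\varphi$ is a generator of $\Hom_F(J,E)$. This group is infinite cyclic by
multiplicity one, and $m:=\varphi\varphi^\vee$ equals $m_E/h$.

The curve $X$ need not have a rational point. We put
$C=\Pic^1_X/\ker\varphi$, which is a torsor under $E$. The natural map
$$\pi:X\longrightarrow C$$
is defined over $F$ and has degree $m$. \emph{Until
subsection~\ref{ss:converse} we assume that $\fN\ne(1)$ and that $m$ is odd.}

\subsection{CM points}\label{ss:CM}

We recall some standard facts; see \cite[ch.~3]{YZZ} and
\cite[ch.~30]{Voight}. Let $K\subset B$ be a totally imaginary quadratic
extension of $F$, and let $z\in\C-\R$ be fixed by $K^\times$. The points
$[z,g]$ of $X$ are said to have CM by $K$. They form the set
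$K^\times\backslash\widehat B^\times/\widehat F^\times\widehat R^\times$, and
the \emph{order} of $[z,g]$ is $\cO=K\cap g\widehat Rg^{-1}$. By Shimura's
reciprocity law, $G_K$ acts on them through left translation by
$\widehat K^\times$. The $G_K$-orbits therefore correspond to families of local
conjugacy classes of embeddings. An orbit with order $\cO$ is a torsor under
$$\cC(\cO)=K^\times\backslash\widehat K^\times/\widehat F^\times\widehat\cO^\times,
\qquad\#\cC(\cO)=h(\cO)/h,$$
and its points are defined over a generalized dihedral extension of $F$.
Complex conjugation sends $[z,g]$ to $[\bar z,g]$, and so replaces each local
embedding by its conjugate.

Suppose that $\fp\mid\fN$ is unramified in $K$ and that $\cO$ is maximal at
$\fp$. Then $\fp$ is inert in $K$ if $\fp\mid\fD$, and split if $\fp\mid\fM$.
There are two classes of local embeddings at $\fp$, called
\emph{orientations}. They are exchanged by complex conjugation, and also by the
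Atkin--Lehner involution at $\fp$.

We use the Gross--Zagier formula of Yuan, Zhang and Zhang
\cite[thms.~1.2, 1.3]{YZZ} in the following form. Let
$\xi\in\Pic(X)\otimes\Q$ be the Hodge class of degree one. It is invariant
under the Atkin--Lehner involutions.

\begin{theorem}[Yuan--Zhang--Zhang]\label{thm:GZ}
Let $Z$ be a $G_K$-invariant divisor supported on points with CM by $K$. If
$\varphi(Z-(\deg Z)\xi)\neq0$ in $E(K)\otimes\Q$, then $L(E/K,s)$ has a simple
zero at $s=1$.
\end{theorem}

\subsection{Fixed points}

For each divisor $\fn$ of $\fN$ that is prime to $\fN/\fn$, let $w_\fn$ be the
corresponding Atkin--Lehner involution. These involutions form an elementary
abelian $2$-group $W$ of automorphisms of $X$ over $F$, whose rank is the number
of primes dividing $\fN$. Put $w=w_\fN$ and $K=K(\fN)$. Writing $\fN=\nu\fa^2$,
put $\cO_\fN=\cO_F+\fa\sqrt{-\nu}$, an order of discriminant $4\fN$. We call an
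order of $K$ \emph{admissible} if it contains $\cO_\fN$ and agrees with
$\cO_\fN$ at the primes dividing $\fN$. Over $\Q$ the next lemma is classical
\cite{Ogg}.

\begin{lemma}\label{lem:fixed}
\begin{enumerate}
\item For each admissible $\cO$, the set $X^w$ contains a $G_K$-orbit $Z_\cO$
of CM points with order $\cO$.
\item If $\fn$ has an odd prime factor, then every fixed point of $w_\fn$ has CM
by $K(\fn)$, and its order is maximal at the odd primes not dividing $\fn$.
\item If $\fN$ has an odd prime factor, then $X^w$ is the disjoint union of the
$Z_\cO$. In particular, each $Z_\cO$ is stable under $G_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The involution $w_\fn$ is right translation by a set
$\widehat F^\times\prod_\fp S_\fp$, where the $S_\fp$ are as follows. If
$\fp\nmid\fn$, then $S_\fp=R_\fp^\times$. If $\fp$ divides $\fn$ and $\fD$,
then $S_\fp$ is the set of uniformizers of $R_\fp$. If $\fp^k$ exactly divides
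$\fn$ and $\fp\mid\fM$, then
$$S_\fp=\begin{pmatrix}\fp^k&\cO_{F,\fp}^\times\\
\varpi^k\cO_{F,\fp}^\times&\fp^k\end{pmatrix},$$
with $\varpi$ a uniformizer. A point $[z,g]$ is fixed if and only if some
$b\in B^\times$ fixes $z$ and satisfies
$g^{-1}bg\in\widehat F^\times\prod S_\fp$. No cusp is fixed unless $\fn=(4)$.

Take $\fn=\fN$. The field $K$ is ramified at the primes dividing $\fD$, so it
embeds in $B$. We determine the fixed points for which $b=\sqrt{-\nu}$. For
$\fp\mid\fN$, the elements of $S_\fp$ with trace zero and a given norm (of the
correct valuation) form a single $R_\fp^\times$-conjugacy class. If
$\fp\mid\fD$, this follows from the Skolem--Noether theorem. If $\fp\mid\fM$,
one writes such an element $\gamma$ in the basis $(\gamma e_2,e_2)$. In both
cases $F_\fp[\gamma]\cap R_\fp=\cO_{F,\fp}[\gamma]$. For $\fp\nmid\fN$, the
condition is that the local order contain $\cO_{\fN,\fp}$, and each quadratic
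order has exactly one class of optimal embeddings in $M_2(\cO_{F,\fp})$. These
fixed points therefore form one $G_K$-orbit for each admissible order. This
proves (1).

Now let $\fn$ have an odd prime factor $\fp$, and let $[z,g]$ and $b$ be as
above. The image of $b$ in $B^\times/F^\times$ has finite order. Replacing $b$
by an odd power, we may assume that this order is a power of $2$. If $\zeta$ is
the ratio of the eigenvalues of $b$, then
$$2+\zeta+\zeta^{-1}=\trd(b)^2/\nrd(b)\equiv0\bmod\fp .$$
Since $\zeta$ has $2$-power order, this forces $\zeta=-1$, and so
$b^2=-\nrd(b)$. The norm $\nrd(b)$ is totally positive and generates $\fn$ times
a square. Hence $F(b)=K(\fn)$, and (2) and (3) follow.
\end{proof}

\begin{prop}\label{prop:AL}
The group $W$ acts faithfully on $C$, and $\fN$ has at most $1+\dim E[2](F)$
prime factors. The curve $E$ has even analytic rank. The set $C^w$ is a torsor
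under $E[2]$, and each of its points has an odd number of preimages in $X^w$.
\end{prop}

\begin{proof}
Each element of $W$ sends $\varphi$ to $\pm\varphi$, so $W$ acts on $C$. If a
non-trivial element acted trivially, then $\pi$ would factor through a map of
degree two. The elements with sign $+1$ act as translations by points of
$E[2](F)$, and they form a subgroup of index at most two. This proves the first
sentence.

The involution $w$ has a fixed point, so it is not a non-trivial translation.
Its sign is thus $-1$, and $C^w$ is a torsor under $E[2]$. The Atkin--Lehner
sign at $\fp$ is the local root number of $E$ if $\fp\mid\fM$, and its negative
if $\fp\mid\fD$. Each of the $d$ real places has root number $-1$. The number of
primes dividing $\fD$ has the parity of $d-1$, so the global root number is
minus the sign of $w$, that is, $+1$.

For $P\in C^w$, the divisor $\pi^*P$ is $w$-invariant and has odd degree. Its
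points outside $X^w$ come in pairs. At a point of $X^w$ the ramification index
of $\pi$ is odd, because $w$ acts by $-1$ on the tangent lines of both curves.
The last assertion follows.
\end{proof}

Let $\cO$ be admissible, and let $\fp\mid\fN$ be odd. The norm of a unit of
$\cO_\fp$ is a square modulo $\fp$, so $\chi_\fp\circ\mathrm N_{K/F}$ is a
character of $\cC(\cO)$. We call it a \emph{genus character}. A non-empty
product of genus characters at distinct primes is trivial only if the
corresponding product of the $\chi_\fp$ is the character of $K/F$.

\begin{prop}\label{prop:two}
At most two odd primes divide $\fN$.
\end{prop}

\begin{proof}
Otherwise $\fN$ has exactly three prime factors, all odd. Then $W$ contains four
translations, which permute $C^w$ transitively. Hence
$\#X^w\equiv4\bmod8$.

If $K$ is ramified above $2$, then the three genus characters are independent,
and $8$ divides each $\#Z_\cO$. If $K$ is unramified above $2$, then the
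admissible orders are $\cO_F+\fc\cO_1$ for $\fc\mid2$, where $\cO_1$ is the
largest of them. The genus characters show that $4$ divides $\#Z_{\cO_1}$. By
lemma~\ref{lem:genus}(4), the integer $\#X^w/\#Z_{\cO_1}$ has the parity of the
number of squarefree $\fc\mid2$, which is even. In both cases $8$ divides
$\#X^w$, a contradiction.
\end{proof}

\subsection{$C^w$ has no rational point}

\begin{prop}\label{prop:birch}
If $C^w(F)$ is empty, then $L(E/F,1)\neq0$.
\end{prop}

\begin{proof}
The divisor class $[P]+[wP]$ on $C$ does not depend on $P$. The quotient
$\mathcal G$ of $\Pic_C$ by this class is an algebraic group over $F$ with two
components, $E$ and $C$, and $w$ acts on it by $-1$.

By Dirichlet's theorem for ray classes, there are infinitely many fields
$K'=F(\sqrt{-\lambda})$, with $\lambda$ a totally positive prime element, in
which the primes above $2$ are unramified, those dividing $\fD$ are inert, and
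those dividing $\fM$ are split. Let $Z$ be the set of points with order
$\cO_{K'}$ and with a fixed orientation at each prime dividing $\fN$. It is a
single $G_{K'}$-orbit, of odd size by lemma~\ref{lem:genus}(3), and complex
conjugation carries it to $wZ$. Thus
$$y=\sum_{x\in Z}\pi(x)\in\mathcal G(K')$$
lies on the component $C$ and satisfies $\bar y=wy$. By hypothesis, $y$ is then
not rational over $F$.

The group $\mathcal G$ has only finitely many torsion points of degree two over
$F$, so $y$ has infinite order for some $K'$. The class $\xi$ is $w$-invariant,
so it maps to zero in $\mathcal G(K')\otimes\Q$. By theorem~\ref{thm:GZ}, the
function $L(E/K',s)$ has a simple zero at $s=1$. Its factor $L(E/F,s)$ vanishes
there to even order, and hence does not vanish.
\end{proof}

\subsection{$C^w$ has a rational point}

In this case we take such a point as the origin $O$. Then $C=E$, $w=-1$, and
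$C^w=E[2]$.

\begin{prop}\label{prop:dihedral}
If $E[2](F)=0$, then $C^w(F)$ is not empty, $G_F$ acts on $E[2]$ through all of
$S_3$, and $\Delta$ is totally negative. If moreover $\fN$ has an odd prime
factor, then $F(\sqrt\Delta)=K$.
\end{prop}

\begin{proof}
The points of $X^w$ are CM points, as $X_0(4)$ has genus zero. Each
$G_F$-orbit in $C^w$ is the image of an orbit in $X^w$. So $G_F$ acts on it
through a quotient of a generalized dihedral group.

The image of $G_F$ in the permutations of $C^w$ contains a $3$-cycle. If it had
no fixed point, it would be $A_4$ or $S_4$, and neither has an abelian subgroup
of index at most two. So there is a fixed point, and the other three points form
an orbit. A generalized dihedral group has no quotient of order three. Hence
the image is $S_3$, and the CM field of any point above this orbit is the
quadratic subfield $F(\sqrt\Delta)$ of $F(E[2])$. The last assertion now follows
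from lemma~\ref{lem:fixed}.
\end{proof}

\begin{prop}\label{prop:power}
Suppose that $C^w(F)$ is not empty and that an odd prime $\fp$ divides $\fN$.
Then $\fN=\fp^k$ with $k$ odd, and $K$ is the field cut out by $\chi_\fp$.
\end{prop}

\begin{proof}
The fibre of $X^w$ over $O$ is Galois stable and of odd size, so some $Z_\cO$
has odd size. The genus characters of $\cO$ are then trivial. Hence $\chi_\fp$
is the character of $K/F$, and $\fp$ is the only odd prime dividing $\fN$. Its
exponent is odd because it ramifies in $K$.

Suppose that a prime $\fq\mid2$ divides $\fN$. Since $K$ is unramified at $\fq$
and $\cO_\fq$ has discriminant $4\fN$, the conductor of $\cO$ is divisible by
$\fq^2$. Then $\#Z_\cO$ is even by lemma~\ref{lem:genus}(4), a contradiction.
\end{proof}

\section{$\fN$ divisible by the square of an odd prime}\label{sec:square}

\begin{prop}\label{prop:CM}
Let $\fp$ be an odd prime with $\fp^2\mid\fN$. Then $E$ has complex
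multiplication, and every $\sigma\in G_F$ with $\chi_\fp(\sigma)=-1$ acts
non-trivially on $E[2]$.
\end{prop}

\begin{proof}
Let $U=R_\fp^\times$, and for $a\in\cO_F/\fp$ let
$t_a=\left(\begin{smallmatrix}1&a/\varpi\\0&1\end{smallmatrix}\right)$. The
group $U'=U\cap t_1Ut_1^{-1}$ consists of the elements of $U$ whose diagonal
entries are congruent modulo $\fp$, and $Ut_1U=\coprod_{a\ne0}t_aU$. The
operator $\sum_at_a$ is a translate of the usual Hecke operator at $\fp$, which
kills the newform of $E$. So the correspondence $T=[Ut_1U]$ satisfies
$\varphi T=-\varphi$.

The determinants of the elements of $U'$ are the units that are squares modulo
$\fp$. Hence the curve of level $U'$ that defines $T$ has two geometric
components, and $G_F$ permutes them through $\chi_\fp$. Accordingly
$T=T^++T^-$ over $\overline F$. Put
$\beta=\varphi T^+\varphi^\vee\in\End_{\overline F}(E)$. If
$\chi_\fp(\sigma)=-1$, then
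$$\beta+\sigma\beta\sigma^{-1}=\varphi T\varphi^\vee=-m .$$
As $m$ is odd, $\beta$ is not an integer, and $\sigma$ does not commute with
$\beta$ on $E[2]$.
\end{proof}

\begin{cor}\label{cor:prime}
In the situation of proposition~\ref{prop:power}, if $E[2](F)\ne0$ then
$\fN=\fp$.
\end{cor}

\begin{proof}
The image of $G_F$ in $\mathrm{Aut}(E[2])$ has order at most two. If $k>1$,
then proposition~\ref{prop:CM} gives $F(E[2])=K$. Each $G_K$-orbit $Z_\cO$ then
maps to a single point of $E[2]$. This point is rational over $F$, because
$Z_\cO$ is stable under $G_F$. But $X^w$ maps onto $E[2]$, so $F(E[2])=F$, a
contradiction.
\end{proof}

\section{$\fN$ a power of an odd prime}\label{sec:power}

Parts (1) and (2) of theorem~\ref{thm:main} are now proved, and so is the first
assertion of (3b). By propositions~\ref{prop:birch}, \ref{prop:dihedral} and
\ref{prop:power} and corollary~\ref{cor:prime}, the rest of the theorem reduces
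to the following statement.

\begin{theorem}\label{thm:power}
Suppose that $\fN=\fp^k$ with $\fp$ odd, and that $C^w(F)$ is not empty.
\begin{enumerate}
\item If $E[2](F)=0$, then $E$ is supersingular at every prime above $2$.
\item If $E[2](F)=0$, then $L(E/F,1)\ne0$ and $\Sel_2(E/F)=0$.
\item If $k=1$ and $\sqrt2\notin F$, then $L(E/F,1)\neq0$.
\end{enumerate}
\end{theorem}

Here $\fp$ is the only finite prime that ramifies in $K$. The admissible orders
are those of conductor $\fc\fp^{(k-1)/2}$ with $\fc\mid2$, and we write $Z_\fc$
for the corresponding orbits.

\subsection{$E[2]$ is irreducible: the primes above $2$}

We prove theorem~\ref{thm:power}(1). Suppose that $E$ is ordinary at
$\fq\mid2$. Then the Hecke eigenvalue $a_\fq$ is odd, and a decomposition group
at $\fq$ preserves a line in $E[2]$. Since $G_K$ acts on $E[2]$ through a group
of order three, its decomposition groups above $\fq$ act trivially. By the
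reciprocity law, the map $\pi:X^w\to E[2]$ is therefore invariant under
$K_\fq^\times=(K\otimes_FF_\fq)^\times$.

There is a point $c\in E(F)$ such that
$$\sum_{x'\in T_\fq x}\pi(x')=a_\fq\pi(x)+c\qquad\text{for all }x\in X.$$
Replacing $x$ by $wx$ shows that $2c=0$, and so $c=0$.

Take $x\in Z_\fc$ with $\fq\nmid\fc$, and let $\eta$ be $1$ or $-1$ according
as $\fq$ is split or inert in $K$. Of the $\Nm\fq+1$ terms of $T_\fq x$, exactly
$1+\eta$ are translates of $x$ by $K_\fq^\times$. Their contributions to the
sum cancel. The other $\Nm\fq-\eta$ terms lie in $Z_{\fc\fq}$ and are translates
of one point $x'$ by $\cO_{K,\fq}^\times$. Since $\Nm\fq-\eta$ and $a_\fq$ are
odd, we obtain $\pi(x')=\pi(x)$.

Thus $Z_\fc$ lies over $O$ if and only if $Z_{\fc\fq}$ does. By
lemma~\ref{lem:genus}(4) the sizes of these two orbits have the same parity,
and the orbits with conductor divisible by $\fq^2$ have even size. The number of
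points of $X^w$ over $O$ is therefore even. This contradicts
proposition~\ref{prop:AL}.\qed

\subsection{Reduction of fixed points}\label{ss:models}

Let $Y$ be a Shimura curve of the same kind as $X$, and let $\fl$ be an odd
prime that exactly divides the product of its discriminant and its level. We
use the standard semistable model of $Y$ over the completed maximal unramified
extension of $F_\fl$. It is due to Deligne--Rapoport and Carayol
\cite{DR,Carayol} if $\fl$ divides the level, and to \v{C}erednik and Drinfeld
\cite{Varshavsky} if $\fl$ divides the discriminant; see also
\cite[ch.~8]{YZZ}. It has the following properties.

\begin{enumerate}
\item[(i)] The components of the special fibre fall into two classes, and each
node joins a component of one class to a component of the other. The Hecke
correspondences away from $\fl$ preserve the classes, and $w_\fl$ exchanges
them.
\item[(ii)] Let $B'$ be the totally definite algebra obtained by changing the
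invariants at $\fl$ and at the split real place. The nodes are identified,
Hecke equivariantly, with
$\mathcal S=B'^\times\backslash\widehat B'^\times/\widehat F^\times\widehat R'^\times$.
Here $R'$ is an Eichler order with the same reduced discriminant as the order
defining $Y$. Let $R'_s$ be the order attached to $s\in\mathcal S$, and put
$n_s=\#(R_s'^\times/\cO_F^\times)$. The points reducing to $s$ form an annulus
$|\varpi|^{n_s}<|t|<1$.
\item[(iii)] If a point $x$ with CM by $K$ reduces to a node, then there are an
embedding $K\to B'$ and an element $g'$ such that $ax$ reduces to the class of
$ag'$ for all $a\in\widehat K^\times$.
\item[(iv)] Suppose that $\fl\nmid\fN$ and that $Y$ is obtained from $X$ by
adding $\fl$ to the level. Then $X$ has good reduction at $\fl$. The projection
$Y\to X$ identifies the nodes with the supersingular points of $X$, and $w_\fl$
acts on them as Frobenius. A CM point of $X$ has supersingular reduction if
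$\fl$ does not split in its CM field.
\end{enumerate}

\begin{lemma}\label{lem:annulus}
Every fixed point of $w_\fl$ on $Y$ reduces to a node. Each node $s$ fixed by
$w_\fl$ is the reduction of exactly two fixed points, and their coordinates
satisfy $|1+t_1/t_2|<1$. If $n_s$ is odd, then inertia exchanges these two
points.
\end{lemma}

\begin{proof}
The first assertion follows from (i). Every unit on the annulus has the form
$at^j(1+\theta)$, with $a$ constant and $|\theta|<1$ at each point. If $w_\fl$
fixes $s$, then it exchanges the ends of the annulus, so
$w_\fl^*t=at^{-1}(1+\theta)$ with $|a|=|\varpi|^{n_s}$. Since $\fl$ is odd, the
equation $w_\fl^*t=t$ splits into the two equations
$t=\pm\sqrt a\,(1+\theta)^{1/2}$. Each has exactly one solution, by Weierstrass
preparation. If $n_s$ is odd, the solutions have non-integral valuation, so
inertia does not fix them.
\end{proof}

\subsection{$E[2]$ is irreducible: Heegner points}

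We prove theorem~\ref{thm:power}(2). Call a prime $\fl\nmid2\fp$
\emph{auxiliary} if it is inert in $K$ and
$$\Bigl(\frac u\fl\Bigr)=\mathrm N_{F/\Q}(u)\qquad\text{for all }u\in\cO_F^\times.$$
These conditions prescribe the Frobenius of $\fl$ in the multiquadratic field
$M=K\bigl(\sqrt{\cO_F^\times}\bigr)$. They are compatible, because $K$ is
ramified at $\fp$. The second condition says that $\chi_\fl$ is odd at every
real place. So $K'=K(\fl)$ is the field cut out by $\chi_\fl$, and $\fl$ is the
only finite prime that ramifies in it.

\begin{prop}\label{prop:heegner}
If $\fl$ is auxiliary, then there is a $G_{K'}$-invariant divisor of points of
$X$ with CM by $K'$ whose image $y\in E(K')$ satisfies $\bar y=-y$, and reduces
modulo the prime above $\fl$ to a point of order $2$.
\end{prop}

\begin{proof}
Let $Y$ be as in (iv), and write $\pi$ also for the composite $Y\to X\to E$. By
lemma~\ref{lem:fixed}(2), applied to $Y$, the fixed points of $w_\fl$ have CM by
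$K'$ and have an orientation at $\fp$. Let $Z$ consist of those with one chosen
orientation. Then $Z$ is stable under $G_{K'}$. Both $w_\fN$ and the elements of
$G_F-G_{K'}$ carry $Z$ to its complement in $Y^{w_\fl}$. Hence
$y=\sum_{x\in Z}\pi(x)$ lies in $E(K')$, and $\bar y=-y$.

Inertia at $\fl$ acts non-trivially on $K'$ and does not change reductions. So
exactly one of the two fixed points above each fixed node belongs to $Z$. By
(iv), the set $Z$ reduces bijectively onto the set $\Sigma$ of supersingular
points of $X$ that are rational over the residue field $k_\fl$. The involution
$w$ preserves $\Sigma$, and $\pi w=-\pi$. The reduction of $y$ is therefore
$$\tilde y=\sum_{s\in\Sigma}\pi(s)=\sum_{s\in\Sigma^w}\pi(s).$$

Since $\fl$ is odd, the fixed scheme of $w$ on the smooth model of $X$ is
smooth. It is also proper with finite generic fibre, so it is finite \'etale.
Its points in characteristic zero have CM by $K$, in which $\fl$ is inert, so
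they have supersingular reduction. Thus $\Sigma^w$ is identified with the set of
points of $X^w$ fixed by Frobenius.

Frobenius acts on $X^w$ as a reflection in a generalized dihedral group, so its
square is trivial. By proposition~\ref{prop:AL}, it has an odd number of fixed
points above each point of $E[2](k_\fl)$. Hence $\tilde y$ is the sum of the
points of $E[2](k_\fl)$. Finally, $\fl$ is inert in $K=F(\sqrt\Delta)$, so
Frobenius acts on $E[2]$ as a transposition. The group $E[2](k_\fl)$ thus has
order two, and $\tilde y$ is its non-zero element.
\end{proof}

Since $E[2](K')=0$, the point $y$ has infinite order. As in
proposition~\ref{prop:birch}, theorem~\ref{thm:GZ} gives $L(E/F,1)\neq0$.

Now suppose that $s\in\Sel_2(E/F)$ is non-zero, and put $L=M(E[2])$. The group
$\Gal(L/F)$ has a normal subgroup of order three with no non-zero invariants in
$E[2]$, so $H^1(L/F,E[2])=0$. Hence $s$ restricts to a non-zero equivariant
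homomorphism $G_L\to E[2]$, which must be surjective. Choose $\sigma\in G_F$
whose restriction to $M$ is the Frobenius of the auxiliary primes. After
multiplying $\sigma$ by an element of $G_L$, we may assume that
$s(\sigma)\notin(\sigma-1)E[2]$. By Chebotarev's theorem there is then an
auxiliary prime $\fl$ such that $s$ generates $H^1_{\rm ur}(F_\fl,E[2])$, a
group of order two.

The point $y$ of proposition~\ref{prop:heegner} is an $F$-point of the twist
$E'$ of $E$ by $K'$. Let $\kappa\in H^1(F,E'[2])=H^1(F,E[2])$ be its Kummer
class. Choose $z\in E(\overline F)$ with $2z=y$, and let $\iota$ be an element
of inertia at $\fl$ that is non-trivial on $K'$. Then
$\kappa(\iota)=-\iota z-z$, which reduces to $-\tilde y\ne0$. So $\kappa$ is
ramified at $\fl$. The unramified classes form their own annihilator, and hence
the local Tate pairing $\langle s,\kappa\rangle_\fl$ is non-zero.

By \cite[lem.~2.10]{MR}, the local Kummer images of $E$ and $E'$ agree at a
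place $v$ in each of the following cases:
\begin{itemize}
\item $v$ splits in $K'$;
\item $v$ is real and $\Delta<0$ at $v$;
\item $v$ is unramified in $K'$, and $E$ has either good reduction at $v$, or
multiplicative reduction with $\ord_v\Delta$ odd.
\end{itemize}
These cases cover all $v\neq\fl$. Indeed $\ord_\fp\Delta$ is odd, since $\fp$
ramifies in $K$; and if $k>1$, then $\fp\mid\fM$, so $\fp$ splits in $K'$ by
subsection~\ref{ss:CM}. Thus $\langle s,\kappa\rangle_v=0$ for all $v\ne\fl$.
This contradicts the reciprocity law $\sum_v\langle s,\kappa\rangle_v=0$.\qed

\subsection{$\fN$ is prime and $\sqrt2\notin F$}\label{ss:toric}

We prove theorem~\ref{thm:power}(3). Apply subsection~\ref{ss:models} with
$Y=X$ and $\fl=\fp$. Choose the coordinate $t$ on each annulus so that the end
$|t|=1$ lies on a component of the first class.

Over the maximal unramified extension of $F_\fp$, the curve $E$ is a Tate curve
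$\mathbf G_m/q^\Z$. An annulus is simply connected, so on the annulus of $s$
the map $\pi$ lifts to a unit $at^{j(s)}(1+\theta)$ with $j(s)\in\Z$. The
divisor $\sum j(s)[s]$ is the pull-back of a generator of the character group
of the torus of $E$ to that of $J$. It is therefore a Hecke eigenvector.
Equivalently,
$$f(s)=n_s\,j(s)$$
is a function on $\mathcal S$ with the Hecke eigenvalues of $E$. We need two
observations.

First, \emph{the two fixed points above a fixed node $s$ have the same image in
$E$ if and only if $j(s)$ is even}. Indeed, their images in $\mathbf G_m$ have
the same absolute value and both represent $2$-torsion points of $E$. Their
ratio is therefore $\pm1$. By lemma~\ref{lem:annulus} it reduces to
$(-1)^{j(s)}$.

Second, \emph{$4\nmid n_s$ for every $s$}. Totally positive units are squares,
so $2n_s$ is the order of the group of elements of norm one in $R'_s$. Since
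$\fp$ is odd, a Sylow $2$-subgroup of this group injects into the quotient of
$R'_{s,\fp}$ by its radical, which is commutative. An abelian finite subgroup of
a division algebra is cyclic. As $\sqrt2\notin F$, the algebra $B'$ has no
element of order $8$, and the claim follows.

Let $Z$ be the set of points of $X^w$ over $O$. It is Galois stable and of odd
size. Write $s(x)$ for the reduction of $x$, and consider
$\sum_{x\in Z}f(s(x))$. If both fixed points above a node $s$ lie in $Z$, then
$j(s)$ is even, and they contribute $2n_sj(s)\equiv0\bmod4$. If exactly one of
them lies in $Z$, then $j(s)$ is odd. In that case inertia cannot exchange the
two points, so $n_s$ is even, and the contribution is $2\bmod4$. The number of
nodes of this second kind is odd. Therefore
$$\sum_{x\in Z}f(s(x))\equiv2\bmod4 .$$

The set $Z$ is a union of $\widehat K^\times$-orbits. By (iii), some toric
period
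$$\int_{K^\times\widehat F^\times\backslash\widehat K^\times}f(ag')\,da$$
is thus non-zero. Waldspurger's theorem \cite[thm.~2]{Waldspurger} says that
all such periods vanish if $L(E/K,1)=0$. So $L(E/K,1)\neq0$, and hence
$L(E/F,1)\ne0$. This completes the proofs of theorems~\ref{thm:power} and
\ref{thm:main}.\qed

\subsection{$2$ is unramified: the converse}\label{ss:converse}

We now drop the assumption that $m$ is odd, and we suppose that $2$ is
unramified in $F$. Let $E$ be supersingular at $\fq\mid2$. The non-zero points
of $E[2]$ have valuation $1/3$ in the formal group, so inertia at $\fq$ acts on
$E[2]$ through a group of order three. Frobenius acts on this group by the
$\Nm\fq$-th power, and so $F_\fq(\sqrt\Delta)=F_\fq(\sqrt{-3})$.

\begin{proof}[Proof of corollary~\ref{cor:congruence}]
By propositions~\ref{prop:dihedral} and \ref{prop:power}, the character
$\chi_\fp$ is odd at all real places. Evaluating it at $-1$ gives the first
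congruence, for any $F$. If $2$ is unramified, then $\nu\in3F_\fq^{\times2}$ for
all $\fq\mid2$, because $F(\sqrt{-\nu})=F(\sqrt\Delta)$. Taking norms gives
$\Nm\fp\in3^d\Q_2^{\times2}$.
\end{proof}

Under conjugation by $S_3$ we have
$$\End(E[2])=\F_4\oplus V,$$
where $\F_4$ is spanned by the two elements of order three, and $V\cong E[2]$
consists of zero and the three involutions. Accordingly, we write a class $c$
with coefficients in $\End(E[2])$ as $c_1+c_2$.

\begin{lemma}\label{lem:flat}
Let $E$ be supersingular at $\fq\mid2$. Let $c\in H^1(F_\fq,\End(E[2]))$ be the
class of an extension of $E[2]$ by $E[2]$ that is the generic fibre of a finite
flat group scheme. Then $c_1$ is unramified, and $c_2$ lies in the Kummer image
of $E(F_\fq)$.
\end{lemma}

\begin{proof}
Put $r=[F_\fq:\Q_2]$. Call a class \emph{small} if it vanishes on the upper
ramification groups $G^u$ for all $u>1$. By Fontaine's bound
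\cite[thm.~A]{Fontaine}, these groups act trivially on the points of any finite
flat group scheme over $\cO_{F,\fq}$ that is killed by $2$. Hence $c_2$ is
small, and so are the $2^r$ Kummer classes.

Let $A/F_\fq$ be the tame cubic extension generated by a point of order $2$, so
that $\Ind_A^{F_\fq}\F_2=\F_2\oplus E[2]$. The small classes with coefficients
in the induced module are the characters of order at most two of
$A^\times/(1+\fm_A^4)$. There are $2^{2r+1}$ of them. Those with coefficients
in $\F_2$ are the characters of order at most two of
$F_\fq^\times/(1+4\cO_{F,\fq})$, and there are $2^{r+1}$ of them. So
$H^1(F_\fq,E[2])$ contains exactly $2^r$ small classes, and $c_2$ is a Kummer
class.

For $c_1$ we pass to the completed maximal unramified extension, over which the
Galois action commutes with $\F_4$. The classes of finite flat extensions form a
group that is stable under conjugation by $\F_4^\times$. The sum of the three
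conjugates of $c$ is $c_1$. Thus $c_1$ is the class of an $\F_4$-linear finite
flat extension, and $\F_4$ acts on its maximal model $\mathcal H$. A simple
ramified module has at most one model \cite[3.3.2]{Raynaud}, so $\mathcal H$ is
an extension of the group scheme $E[2]$ by itself.

In particular, $\mathcal H$ and its dual are connected. Such group schemes are
classified by their Honda systems $(D,\Lambda)$, even in residue characteristic
two \cite[\S1]{Conrad}. Here $D$ is the Dieudonn\'e module, with operators
$\mathsf F$ and $\mathsf V$, and $\Lambda$ is a complement to $\mathsf FD$.
Decompose $D=D_0\oplus D_1$ under $\F_4$. With a suitable numbering, both
$\mathsf F$ and $\mathsf V$ map $D_0$ bijectively onto $D_1$, since this holds
for $E[2]$. Hence both operators kill $D_1$, and $\Lambda=D_0$. The Honda system
is therefore determined by the semilinear bijection $\mathsf V^{-1}\mathsf F$ of
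$D_0$. By Lang's theorem this bijection fixes a basis. So the extension splits,
and $c_1$ is unramified.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:criterion}]
The conditions are necessary by theorem~\ref{thm:main}. Assume that they hold,
with $\fN=\fp$. The field $K=F(\sqrt\Delta)$ is totally imaginary and unramified
at the finite primes other than $\fp$. Since $h^+$ is odd, it is ramified at
$\fp$. Thus $\ord_\fp\Delta$ is odd, $G_F$ acts on $E[2]$ through all of $S_3$,
and $K$ has odd class number by lemma~\ref{lem:genus}(3).

Let $\T\subset\End(J)$ be generated by the $T_\fl$ with $\fl\nmid2\fp$, and let
$\fm$ be the maximal ideal attached to $E[2]$. We claim that $\T_\fm=\Z_2$. If
not, then $\T_\fm$ surjects onto $\F_2[x]/(x^2)$. Since $E[2]$ is absolutely
irreducible, there is a representation $G_F\to\GL_2(\T_\fm)$ in which Frobenius
at $\fl$ has trace $T_\fl$ \cite{Carayol2}. Its image over $\F_2[x]/(x^2)$ has
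traces outside $\F_2$, and so defines a non-zero class
$c\in H^1(F,\End(E[2]))$.

The representation over $\T_\fm$ embeds in the rational Tate module of $J$.
Hence $c$ is unramified outside $2\fp$, and lemma~\ref{lem:flat} applies to it
at the primes above $2$. At $\fp$ the reduction of $J$ is semistable, so inertia
acts through one generator, with characteristic polynomial $(t-1)^2$. This
generator is not scalar modulo $\fm$, so it is conjugate to
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Thus $c$ is
unramified at $\fp$ as well.

As a Galois module, $\F_4=\Ind_K^F\F_2$. So $c_1$ corresponds to an unramified
homomorphism $G_K\to\F_2$, which is zero. The class $c_2$ lies in
$\Sel_2(E/F)$. Indeed, at $\fp$ the Kummer image consists of the unramified
classes, since $\ord_\fp\Delta$ is odd, and at the real places
$H^1(\R,E[2])=0$. Hence $c_2=0$ too. This contradiction proves the claim.

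The $\fm$-part of the $2$-adic Tate module of $J$ is therefore the Tate module
of the elliptic curve $E_0\subset J$ isogenous to $E$. It is an orthogonal
direct summand for the Weil pairing, so the principal polarization of $J$ has
odd degree on $E_0$. Since $E[2]$ is irreducible, there is an isogeny $E_0\to E$
of odd degree. Hence $m$ is odd, and so is $m_E=hm$.
\end{proof}

\section{Further remarks}\label{sec:further}

When $\fN=(1)$ there is no Atkin--Lehner involution. The degree $d$ is then odd,
so the root number of $E$ is $-1$. One might expect $m_E$ to be even in this
case, but it need not be.

\begin{prop}
Over the cyclic cubic field $F$ of conductor $37$ there is an elliptic curve of
conductor $(1)$, modular degree one, and odd analytic rank.
\end{prop}

\begin{proof}
It suffices to show that the Shimura curve with $\fD=\fM=(1)$ has genus $g=1$.
(All Shimura curves of genus at most two are tabulated in \cite{VoightGenus}.)
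Here $h^+=1$ and $\zeta_F(-1)=-7$, so the area formula gives
$$2g-2+\tfrac12e_2+\tfrac23e_3=\tfrac72,$$
where $e_2$ and $e_3$ are the class numbers of $F(\sqrt{-1})$ and
$F(\sqrt{-3})$. Both are odd by lemma~\ref{lem:genus}(3), since $2$ and $3$ are
inert in $F$. Both are divisible by $3$, by Chevalley's formula over
$\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$: the prime $37$ splits in these fields and
is $1$ modulo $9$. The only solution is $e_2=e_3=3$ and $g=1$.
\end{proof}

The natural statement to hope for is that odd modular degree implies
$L(E/F,1)\ne0$ whenever $\fN\ne(1)$. We have not proved this in two situations.
In both, by proposition~\ref{prop:birch}, the set $C^w$ must have a rational
point.

The first is that $\fN$ has no odd prime factor. By Shafarevich's theorem, this
concerns only finitely many curves over each field.

The second is that $\sqrt2\in F$, the conductor is prime, and $E$ has a rational
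point of order $2$. The numbers $n_s$ of subsection~\ref{ss:toric} may then be
divisible by $4$, and our congruence modulo $4$ no longer shows that the toric
period is non-zero.

We also do not know the correct form of theorem~\ref{thm:criterion} when $2$
ramifies in $F$. Its four conditions remain necessary. However, $E[2]$ may then
have several finite flat models, so the proof of lemma~\ref{lem:flat} does not
apply.

\end{document}
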